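\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\ind}{\mathbf 1}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Exactly minimax change detection]{Quasistationary distributions and exactly minimax change detection under a local false alarm constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 62L10, 60G40; Secondary 60J60, 62C20}
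\keywords{Change detection, quasistationary distribution, CUSUM, Shiryaev--Roberts--Pollak rule}

\begin{abstract}
We solve the minimax change detection problems of Lorden and of Pollak exactly when the probability of a false alarm in any window of given length, conditional on no earlier alarm, is bounded. The solution covers independent observations with an arbitrary likelihood ratio, every window length and every level. The earlier optimality results for this constraint were asymptotic. The optimal rules are the CUSUM and Shiryaev--Roberts rules with each likelihood ratio discounted by the admissible one-step survival probability, and the minimax delays are read off from a quasistationary distribution. For Brownian motion we obtain closed formulas. We deduce that the Shiryaev--Roberts--Pollak rule is strictly dominated at every level, both for Brownian motion and whenever the likelihood ratio has a continuous law with connected support. In these models it is therefore never minimax for Pollak's original problem either.
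\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

We observe independent random variables $X_1,X_2,\dots$ whose law may change once. Under $\Pr_\nu$, $\nu\in\{0,1,\dots\}$, the first $\nu$ observations have law $F_0$ and the later ones have law $F_1$. Under $\Pr$ there is no change, and all of them have law $F_0$.

\begin{assumption}\label{a:ac}
$F_1$ is absolutely continuous with respect to $F_0$. We write
\[
\Lambda_n:=\frac{dF_1}{dF_0}(X_n),\qquad \Lambda_{\nu,n}:=\Lambda_{\nu+1}\cdots\Lambda_n,\qquad \Lambda_{n,n}:=1,
\]
and $\Lambda$ denotes a generic variable with the law of $\Lambda_1$ under $\Pr$.
\end{assumption}

To allow randomization, let $\zeta_0,\zeta_1,\dots$ be independent uniform variables on $(0,1)$, independent of the observations. Let $\cF_n$ be generated by $X_1,\dots,X_n$ and $\zeta_0,\dots,\zeta_n$. A \emph{rule} is an $(\cF_n)$-stopping time $T\geq1$, the time of the alarm. There are two classical ways to measure its worst delay.

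\begin{definition}
The delays of $T$ in the sense of Lorden \cite{L71} and of Pollak \cite{P85} are
\[
J_L(T):=\sup_{\nu}\operatorname{ess\,sup}\E_\nu[(T-\nu)^+\mid\cF_\nu],\qquad
J_P(T):=\sup_{\nu:\,\Pr(T>\nu)>0}\E_\nu[T-\nu\mid T>\nu].
\]
\end{definition}

Traditionally one minimizes these under the average run length constraint $\E[T]\geq\gamma$. That constraint does not prevent false alarms from being very likely in some periods, as was stressed in \cite{La98,T05,M08}. The following one does.

\begin{definition}\label{d:class}
Let $m\geq1$ be an integer and $\beta\in(0,1)$. The class $\cC(m,\beta)$ consists of the rules that satisfy the \emph{local false alarm constraint}
\[
\Pr(T\leq k+m\mid T>k)\leq\beta\quad\text{for all }k\geq0 .
\]
We put $\rho:=(1-\beta)^{1/m}$ and $\lambda:=-\log\rho$.
\end{definition}

The problem is to minimize $J_L$ and $J_P$ over $\cC(m,\beta)$. As far as we know, no exactly optimal rule has been found for either criterion. We find both. The answer is expressed through the following notion.

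\begin{definition}
Let $U$ be a Markov process killed at a time $T$. A probability measure $Q$ is a \emph{quasistationary distribution} with survival factor $\rho$ if, for $U_0\sim Q$, one has $\Pr(U_n\in\cdot\,,T>n)=\rho^nQ$ for all $n$.
\end{definition}

Our method resembles that of Hening and Kolb \cite{HK19}. For a diffusion with a singular boundary point they show, extending \cite{SE07}, that the conditioned laws either converge to a quasistationary distribution or escape to infinity. To decide between the two, they turn a positive solution of the eigenvalue equation into a supermartingale, which gives the absorption time an exponential moment. We study the alarm time of an \emph{arbitrary} rule. A finite delay excludes escape to infinity, and a delay below the quasistationary value forces an exponential moment. The local constraint forbids this moment: a rule in $\cC(m,\beta)$ has $\Pr(T>n)\geq\rho^{n+m}$ for all $n$, and hence
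\begin{equation}\label{e:nomoment}
\E[\rho^{-T}]=\E[e^{\lambda T}]=\infty .
\end{equation}

\subsection{Main results}
The two criteria are treated together. For $u\geq0$ put
\[
\varphi(u):=\begin{cases}\max(1,u)&\text{for }J_L,\\ 1+u&\text{for }J_P,\end{cases}
\qquad
\xi(u):=\varphi(u)-u=\begin{cases}(1-u)^+&\text{for }J_L,\\ 1&\text{for }J_P.\end{cases}
\]
The \emph{discounted statistic} is
\begin{equation}\label{e:U}
U_n=\rho\,\Lambda_n\,\varphi(U_{n-1}),\qquad n\geq1 .
\end{equation}
Without the factor $\rho$ this is the CUSUM statistic in the first case and the Shiryaev--Roberts statistic in the second.

The thresholds come from an iteration. Let $Q_0:=\delta_0$. Given $Q_{n-1}$, define
\begin{equation}\label{e:iter}
H_n(x):=\int\Pr\big(\rho\Lambda\varphi(u)\leq x\big)\,Q_{n-1}(du),\qquad
Q_n([0,x]):=\min\{1,H_n(x)/\rho\}.
\end{equation}
By Lemma \ref{l:Q}, $Q_n$ converges weakly to a compactly supported law $Q$. Let $H$ be obtained from $Q$ as $H_n$ is from $Q_{n-1}$, and let
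\[
A_n:=\min\{x:H_n(x)\geq\rho\},\qquad A:=\min\{x:H(x)\geq\rho\}.
\]
For a distribution function $D$ write $D(u,z):=(1-z)D(u-)+zD(u)$. Using in each case the corresponding $\varphi$, define the rules
\begin{align*}
T_L&:=\inf\{n\geq1:H_n(U_n,\zeta_n)\geq\rho\},\qquad U_0=0,\\
T_P&:=\inf\{n\geq1:H(U_n,\zeta_n)\geq\rho\},\qquad\ \ U_0\sim Q .
\end{align*}
Thus $T_L$ stops when $U_n$ exceeds $A_n$, and $T_P$ stops when $U_n$ exceeds $A$. The variable $\zeta_n$ only breaks ties, which do not occur if $\Lambda$ has no atoms.

\begin{theorem}\label{t:discrete}
Suppose Assumption \ref{a:ac} holds. Let $(J,T_*)$ be $(J_L,T_L)$ or $(J_P,T_P)$, and put
\[
c:=\frac{\int\varphi\,dQ}{\int\xi\,dQ}.
\]
\begin{itemize}
\item[i)] Every rule $T$ with $J(T)<c$ satisfies $\E[\rho^{-T}]<\infty$.
\item[ii)] One has $\Pr(T_*>n)=\rho^n$ for all $n$, and $J(T_*)=c$. For $T_P$ the conditional delay $\E_\nu[T_P-\nu\mid T_P>\nu]$ equals $c$ for every $\nu$.
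\end{itemize}
Consequently, for every $m$ and $\beta$, the rule $T_*$ belongs to $\cC(m,\beta)$ and
\[
J(T_*)=\min_{T\in\cC(m,\beta)}J(T)=c .
\]
\end{theorem}

We write $c_L$ and $c_P$ for the two values of $c$.

In the \emph{Brownian model} one observes $X_t=\mu(t-\nu)^++B_t$, where $B$ is a standard Brownian motion and $\mu\neq0$. The definitions above carry over with real $\nu,k\geq0$ and real $m>0$. A rule is now a stopping time $T>0$ of the filtration generated by $X$ and $\zeta_0$, and \eqref{e:nomoment} still holds. We choose units in which $\mu=\sqrt2$, so that the likelihood ratio is
\[
L_t:=\exp(\sqrt2X_t-t).
\]
For general $\mu$, replace $\lambda$ below by $2\lambda/\mu^2$ and multiply all times by $2/\mu^2$.

\begin{theorem}\label{t:brownian}
Consider the Brownian model.
\begin{itemize}
\item[i)] The minimum of $J_L$ over $\cC(m,\beta)$ is
\[
c_L=\frac{\lambda-1-\log\lambda}{(\lambda-1)^2}.
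\]
It is attained by $T_L:=\inf\{t:Y_t\geq h\}$, where
\[
Y_t:=\max_{s\leq t}\Big(\log\frac{L_t}{L_s}-\lambda(t-s)\Big),\qquad h:=\frac{\log\lambda}{\lambda-1}.
\]
For $\lambda=1$ read $c_L=1/2$ and $h=1$.
\item[ii)] Let $G(x):=(\lambda x)^{-\lambda}e^{\lambda-1/x}$ for $0<x\leq1/\lambda$. The minimum of $J_P$ over $\cC(m,\beta)$ is
\[
c_P=\int_0^{1/\lambda}(1-G(x))\,dx .
\]
It is attained by $T_P:=\inf\{t:U_t\geq1/\lambda\}$, where
\begin{equation}\label{e:Ucont}
U_t:=e^{-\lambda t}L_t\Big(U_0+\int_0^te^{\lambda s}L_s^{-1}\,ds\Big)
\end{equation}
and $U_0$ has distribution function $G$. Moreover $\Pr(T_P>t)=e^{-\lambda t}$, and the conditional delay of $T_P$ equals $c_P$ for every $\nu$.
\end{itemize}
In both cases every rule whose delay is smaller than the stated value satisfies $\E[e^{\lambda T}]<\infty$.
\end{theorem}

The standard candidate for Pollak's criterion is the \emph{Shiryaev--Roberts--Pollak} (SRP) rule. It uses the undiscounted statistic
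\[
R_n=(1+R_{n-1})\Lambda_n,\qquad\text{or}\qquad R_t=L_t\Big(R_0+\int_0^tL_s^{-1}\,ds\Big),
\]
stops when $R$ reaches a threshold $B$, and draws $R_0$ from a quasistationary distribution for that threshold. Its false alarm time is geometric, or exponential, and its conditional delay does not depend on $\nu$.

\begin{theorem}\label{t:SRP}
Consider either the Brownian model, or a discrete-time model in which the law of $\Lambda$ has no atoms and its support is an interval. Let $T$ be an SRP rule with survival factor $\rho=e^{-\lambda}\in(0,1)$. Then $J_P(T)>c_P$.
\end{theorem}

The hypothesis holds, for instance, for a change in a Gaussian mean, in a Gaussian variance, or in the rate of an exponential law. Combining the three theorems gives the following.

\begin{corollary}\label{c:SRP}
In the models of Theorem \ref{t:SRP}, the rule $T_P$ has the same false alarm distribution as the SRP rule, and a strictly smaller conditional delay for every change point $\nu$. In particular, there is no $\gamma$ for which the SRP rule minimizes $J_P$ subject to $\E[T]\geq\gamma$.
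\end{corollary}

\begin{remark}
We do not identify the minimizer of $J_P$ under the constraint $\E[T]\geq\gamma$. Our theorems show that $T_P$ is the best rule with a geometric or exponential false alarm time. Proposition \ref{p:nonrandom} and Section \ref{s:examples} show that other rules can do better under that weaker constraint.
\end{remark}

\subsection{Comparison with existing results}
Lai \cite{La98} proved first-order asymptotic optimality theorems under a bound on the unconditional probability of a false alarm in a window. Conditional constraints as in Definition \ref{d:class} were studied by Tartakovsky \cite{T05} and by Pergamenchtchikov and Tartakovsky \cite{PT18}; see also \cite{TNB14,SST23}. Their minimax delay theorems say that CUSUM or Shiryaev--Roberts rules are optimal up to a factor $1+o(1)$ as $\beta\to0$. They allow more general observation models than ours. For independent observations, Theorems \ref{t:discrete} and \ref{t:brownian} replace these statements by exact ones for all $m$ and $\beta$.

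Under the constraint $\E[T]\geq\gamma$, Moustakides \cite{M86} proved that the CUSUM rule minimizes $J_L$. The Brownian case is due to Beibel \cite{B96} and Shiryaev \cite{S96}. Section \ref{s:examples} shows that this optimality can be lost under the local constraint. Our weights $\xi(U_\nu)=(1-U_\nu)^+$ are those of \cite{M86}, applied to the discounted statistic.

Pollak \cite{P85} introduced the quasistationary starting point. He proved that the SRP rule minimizes $J_P$ up to $o(1)$ as $\gamma\to\infty$, and left its exact optimality open. Yakir \cite{Y97} claimed exact optimality for a randomized rule of this type, and Mei \cite{M06} showed that the proof fails. Polunchenko and Tartakovsky \cite{PT10} then gave a counterexample to the optimality of the SRP rule, for one exponential model and small $\gamma$. Numerical evidence in other cases appears in \cite{MPT11}, and asymptotic optimality in the Brownian model in \cite{Po18}. Corollary \ref{c:SRP} answers the question for a whole class of models and for all $\gamma$.

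Some ingredients have been used elsewhere. A CUSUM recursion with a constant factor arises in Poor's solution \cite{Po98} of the problem with an exponential delay penalty, and in \cite{SST23}. There the factor comes from the loss function, whereas ours comes from the false alarm constraint. Time-dependent control limits that fix the conditional alarm rate appear in \cite{MCWD95}. The general link between exponential moments and quasistationary distributions goes back to \cite{FKMP95}.

\subsection{Outline}
Section \ref{s:analytic} constructs the quasistationary distributions and the positive solutions that we need. It does not involve competing rules. Section \ref{s:minimax} contains the optimality proofs, for discrete time in Section \ref{s:discrete} and for Brownian motion in Section \ref{s:brownian}. Theorem \ref{t:SRP} is proved in Section \ref{s:SRP}, and Section \ref{s:examples} gives two examples.

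\section{Analytic results}\label{s:analytic}

\subsection{The least quasistationary distribution}
Let $K(u,\cdot)$ be the law of $\rho\Lambda\varphi(u)$. This is the transition kernel of \eqref{e:U} under $\Pr$. For probability measures on $[0,\infty)$ we write $\eta\preceq\eta'$ for the stochastic order, that is, $\eta([0,x])\geq\eta'([0,x])$ for all $x$. The sign $\leq$ between measures means setwise inequality. Define $\Phi\eta$ by
\[
\Phi\eta([0,x]):=\min\{1,\ \eta K([0,x])/\rho\},
\]
so that \eqref{e:iter} reads $Q_n=\Phi Q_{n-1}$. Since $\varphi$ is continuous and nondecreasing, the maps $\eta\mapsto\eta K$ and $\Phi$ are weakly continuous and preserve $\preceq$. Also $\Phi\eta\preceq\eta K$.

\begin{lemma}\label{l:Q}
The following hold.
\begin{itemize}
\item[i)] The laws $Q_n$ increase in the order $\preceq$ and converge weakly to a law $Q$ with $\Phi Q=Q$. This law is carried by $[0,A]$, and $H_n\geq H$ for all $n$.
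\item[ii)] One has $\int\xi\,dQ\geq(1-\rho)\int\varphi\,dQ>0$.
\item[iii)] Every probability measure $\eta$ on $[0,\infty)$ with $\rho\eta\leq\eta K$ satisfies $\eta\succeq Q$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $Q_0\preceq Q_1$, so the sequence increases by monotonicity of $\Phi$. From $\Phi\eta\preceq\eta K$ and $\E[\Lambda]=1$ we get
\begin{equation}\label{e:mean}
\int u\,d(\Phi\eta)\leq\rho\int\varphi\,d\eta\leq\rho+\rho\int u\,d\eta .
\end{equation}
Hence all $Q_n$ have mean at most $\rho/(1-\rho)$. An increasing tight sequence converges weakly, and its limit $Q$ is a fixed point by continuity. The identity $\Phi Q=Q$ gives $Q([0,A])=1$. The relation $Q_{n-1}\preceq Q$ gives $H_n\geq H$. This proves i).

Taking $\eta=Q$ in \eqref{e:mean} yields $\int(\varphi-\xi)\,dQ\leq\rho\int\varphi\,dQ$. Since $\varphi\geq1$, this is ii).

If $\rho\eta\leq\eta K$, then $\eta([0,x])\leq\min\{1,\eta K([0,x])/\rho\}$, which says $\eta\succeq\Phi\eta$. Starting from $\eta\succeq\delta_0$, induction gives $\eta\succeq Q_n$ for all $n$, and iii) follows.
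\end{proof}

Suppose $U$ has distribution function $D$ and $\zeta$ is an independent uniform variable. Considering separately the values of $x$ below and above the $\rho$-quantile of $D$, one finds
\[
\Pr(U\leq x,\ D(U,\zeta)<\rho)=\min\{D(x),\rho\}.
\]
Let
\begin{equation}\label{e:tau}
\tau:=\inf\{n\geq1:H(U_n,\zeta_n)\geq\rho\}
\end{equation}
be the rule with constant threshold, for either choice of $\varphi$. By induction on $n$,
\begin{equation}\label{e:qsd}
\begin{aligned}
\Pr(U_n\in\cdot\,,\ \tau>n)&=\rho^nQ&&\text{if }U_0\sim Q,\\
\Pr(U_n\in\cdot\,,\ T_L>n)&=\rho^nQ_n&&\text{if }U_0=0 .
\end{aligned}
\end{equation}
So $Q$ is a quasistationary distribution with survival factor $\rho$.

\subsection{A diffusion with a singular boundary point}
In the Brownian model put $A:=1/\lambda$. Under $\Pr$ the process \eqref{e:Ucont} solves
\[
dU_t=(1-\lambda U_t)\,dt+\sqrt2\,U_t\,dB_t .
\]
Its generator is
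\[
\cA f=x^2f''+(1-\lambda x)f'=\frac1\fm(wf')',\qquad w(x):=x^{-\lambda}e^{-1/x},\quad\fm(x):=\frac{w(x)}{x^2}.
\]
The endpoint $0$ is singular and is never reached. Because of the discount, the positive eigenfunction on $(0,A)$ is explicit: $\psi(x):=A-x$ satisfies
\[
\cA\psi=-\lambda\psi,\qquad w'=\lambda\psi\fm .
\]
Thus $G=w/w(A)$ is a distribution function on $(0,A)$, with density proportional to $\psi\fm$. Its mean is $c_P$, and $0<c_P<A$.

\begin{lemma}\label{l:VP}
The following hold.
\begin{itemize}
\item[i)] If $U_0$ has law $dG$, then $\Pr(U_t\in\cdot\,,T_P>t)=e^{-\lambda t}\,dG$ for all $t$.
\item[ii)] There is a function $V\geq0$ on $(0,\infty)$ that vanishes on $[A,\infty)$, has a bounded and locally Lipschitz derivative, is $C^2$ away from $A$, and satisfies
\[
(\cA+\lambda)V(x)=(x-c_P)\ind_{\{x<A\}},\qquad x\neq A .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $P_t$ be the semigroup of $U$ killed at $A$. As for any regular one-dimensional diffusion, $P_t$ is symmetric with respect to the speed measure $\fm(x)\,dx$; see \cite[Section 4.11]{IM74}. The process $e^{\lambda t}\psi(U_t)$, stopped at $A$, is a local martingale that is bounded on finite time intervals. Hence $P_t\psi=e^{-\lambda t}\psi$. For bounded $f$ it follows that
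\[
\int_0^A(P_tf)\,\psi\fm\,dx=e^{-\lambda t}\int_0^Af\,\psi\fm\,dx,
\]
which is i).

For ii), put $N(x):=\int_0^x(c_P-y)\psi(y)\fm(y)\,dy$. Since $c_P$ is the mean of $G$, we have $N(A)=0$. The function $N$ first increases and then decreases, so $N>0$ on $(0,A)$. Define
\[
g(x):=\int_x^A\frac{N(y)}{w(y)\psi(y)^2}\,dy,\qquad V:=\psi g\quad\text{on }(0,A),
\]
and $V:=0$ on $[A,\infty)$. The integrand is bounded near $0$, because $N\leq c_Pw/\lambda$. It is bounded near $A$, because $N(x)=\int_x^A(y-c_P)\psi\fm\,dy=O(\psi(x)^2)$. Therefore $V\geq0$, the derivative $V'=-g+\psi g'$ is bounded, and $V(A-)=V'(A-)=0$. On $(0,A)$,
\[
(\cA+\lambda)(\psi g)=\frac{(w\psi^2g')'}{\psi\fm}=-\frac{N'}{\psi\fm}=x-c_P .
\]
This equation also shows that $V''$ is bounded near $A$.
\end{proof}

\subsection{A reflected diffusion}\label{s:reflected}
Let $\ell_t:=\max_{s\leq t}(\lambda s-\log L_s)$. Then $Y_t=\log L_t-\lambda t+\ell_t$, and $\ell$ increases only when $Y=0$. Under $\Pr$, the process $Y$ is a Brownian motion with drift, reflected at $0$, with generator
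\[
\mathcal B f=f''-(1+\lambda)f'.
\]
Put
\[
k(y):=\frac{e^{\lambda y}-e^y}{1-\lambda},\qquad\chi(y):=\frac{e^{\lambda y}-\lambda e^y}{1-\lambda},
\]
with the obvious limits for $\lambda=1$. Both functions solve $(\mathcal B+\lambda)f=0$. We have $k(0)=0$ and $k'(0)=-1$, and $k(y)$ has the sign of $-y$. Moreover $\chi'=\lambda k$, $\chi(0)=1$ and $\chi(h)=0$, the last because $e^{(1-\lambda)h}=1/\lambda$. Note also that $c_L=(h-1)/(1-\lambda)$.

\begin{lemma}\label{l:VL}
The following hold.
\begin{itemize}
\item[i)] The function $t\mapsto e^{\lambda t}\Pr(T_L>t)$ is nondecreasing.
\item[ii)] Let $W(y):=\int_y^hk(y-z)e^z\,dz$ for $0\leq y\leq h$, and $W(y):=0$ for $y>h$. Then $W\geq0$, the derivative $W'$ is Lipschitz, and
\[
(\mathcal B+\lambda)W(y)=e^y\ind_{\{y<h\}}\quad(y\neq h),\qquad W'(0)=-c_L .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $\chi'(0)=0=\chi(h)$, the process $e^{\lambda t}\chi(Y_t)\ind_{\{T_L>t\}}$ is a martingale. Let $\tilde\Pr_y$ be the associated Doob transform. Under it $Y$ is a continuous strong Markov process on $[0,h)$ with infinite lifetime, and
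\[
e^{\lambda t}\Pr(T_L>t)=v_t(0),\qquad\text{where}\quad v_t(y):=\tilde\E_y[1/\chi(Y_t)].
\]
The function $1/\chi$ increases on $[0,h)$. Two independent copies of $Y$ that coalesce when they meet stay ordered, so $v_t$ is nondecreasing in $y$. Hence $v_{t+s}(0)=\tilde\E_0[v_t(Y_s)]\geq v_t(0)$, which proves i).

The properties of $k$ give $W\geq0$ and $W(h)=W'(h)=0$. Differentiating twice gives the equation. Finally,
\[
W'(0)=\int_0^h\frac{\lambda e^{(1-\lambda)z}-1}{1-\lambda}\,dz=\frac{1-h}{1-\lambda}=-c_L .
\]
The case $\lambda=1$ follows by continuity.
\end{proof}

\section{Minimax rules}\label{s:minimax}

\subsection{Independent observations}\label{s:discrete}
Iterating the relation $\varphi(U_n)=\xi(U_n)+\rho\Lambda_n\varphi(U_{n-1})$ gives
\begin{equation}\label{e:expand}
\rho^{-n}\varphi(U_n)=\Lambda_{0,n}\,\varphi(U_0)+\sum_{\nu=1}^n\rho^{-\nu}\xi(U_\nu)\Lambda_{\nu,n}.
\end{equation}
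Recall that $\Lambda_{\nu,n}$ is the density of $\Pr_\nu$ with respect to $\Pr$ on $\cF_n$, for $n\geq\nu$.

\subsubsection{Exponential moment or convergence}
Let $T$ be any rule. Compute $U$ from the same observations, starting from $U_0=0$; the rule $T$ need not use this statistic. Define
\[
\sigma_n:=\rho^{-n}\Pr(U_n\in\cdot\,,T>n),\qquad Z_N:=\sum_{n=0}^N\rho^{-n}\Pr(T>n),\qquad\eta_N:=\frac1{Z_N}\sum_{n=0}^N\sigma_n .
\]
The measure $\eta_N$ is a weighted average of the laws of $U_n$ conditioned on $T>n$.

\begin{lemma}\label{l:dichotomy}
Suppose $J(T)<\infty$. Then either $\E[\rho^{-T}]<\infty$, or the sequence $(\eta_N)$ is tight and each of its limit points $\eta$ satisfies
\[
\eta\succeq Q,\qquad\int\varphi\,d\eta\leq J(T)\int\xi\,d\eta .
\]
\end{lemma}

\begin{proof}
For every $\nu$ we have
\[
\sum_{n\geq\nu}\E[\xi(U_\nu)\Lambda_{\nu,n};T>n]=\E_\nu[\xi(U_\nu)(T-\nu)^+]\leq J(T)\,\E[\xi(U_\nu);T>\nu].
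\]
For $J_P$ the inequality is the definition, as $\xi=1$. For $J_L$ it follows by conditioning on $\cF_\nu$.

Multiply \eqref{e:expand} by $\ind_{\{T>n\}}$, take expectations, and sum over $n\leq N$. Since $\varphi(0)=\xi(0)=1$, the first term of \eqref{e:expand} is the term $\nu=0$ of the sum. We obtain
\begin{equation}\label{e:momentbound}
\int\varphi\,d\eta_N\leq J(T)\int\xi\,d\eta_N\leq J(T).
\end{equation}
So no mass escapes to infinity, and $(\eta_N)$ is tight. The first inequality passes to any limit point $\eta$, because $\varphi$ is continuous and nonnegative and $\xi$ is continuous and bounded.

Next, $\{T>n+1\}\subset\{T>n\}$, and $\Lambda_{n+1}$ is independent of $\cF_n$. Hence $\rho\sigma_{n+1}\leq\sigma_nK$. Summing over $n$ and using $\sigma_0=\delta_0$ gives
\[
\rho\eta_N\leq\eta_NK+\rho\,\delta_0/Z_N .
\]
If $\E[\rho^{-T}]=\infty$, then $Z_N\to\infty$. Testing against nonnegative bounded continuous functions yields $\rho\eta\leq\eta K$. Lemma \ref{l:Q} iii) now gives $\eta\succeq Q$.
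\end{proof}

\subsubsection{Proof of Theorem \ref{t:discrete}}
Suppose that $J(T)<\infty$ and $\E[\rho^{-T}]=\infty$, and let $\eta$ be as in Lemma \ref{l:dichotomy}. Since $\varphi$ is nondecreasing and $\xi$ is nonincreasing,
\[
\int\varphi\,dQ\leq\int\varphi\,d\eta\leq J(T)\int\xi\,d\eta\leq J(T)\int\xi\,dQ .
\]
Thus $J(T)\geq c$, which proves i).

We turn to ii). The law of $T_*$ is given by \eqref{e:qsd}. In particular $T_*\in\cC(m,\beta)$, so $J(T_*)\geq c$ by i) and \eqref{e:nomoment}. It remains to prove $J(T_*)\leq c$.

For the rule $\tau$ of \eqref{e:tau}, put
\[
d_j(u):=\Pr_0(\tau>j\mid U_0=u),\qquad d(u):=\sum_{j\geq0}d_j(u)=\E_0[\tau\mid U_0=u].
\]
The recursion \eqref{e:U} is monotone, and $H(u,z)$ is nondecreasing in $u$. Hence $d$ is nonincreasing. Also, $d$ depends on $u$ only through $\varphi(u)$.

Let $U_0\sim Q$. By \eqref{e:qsd} and the Markov property,
\[
\E[\xi(U_\nu)\Lambda_{\nu,n};\tau>n]=\rho^\nu\int\xi\,d_{n-\nu}\,dQ .
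\]
Integrate \eqref{e:expand} over $\{\tau>n\}$ and drop the first term on the right. This gives $\int\varphi\,dQ\geq\sum_{j<n}\int\xi\,d_j\,dQ$. Letting $n\to\infty$,
\begin{equation}\label{e:upper}
\int\xi(u)\,d(u)\,Q(du)\leq\int\varphi\,dQ .
\end{equation}

For Pollak's criterion, $\xi=1$ and $T_P=\tau$. By \eqref{e:qsd}, the conditional delay at every $\nu$ equals $\int d(u)\,Q(du)$, and this is at most $c$ by \eqref{e:upper}.

For Lorden's criterion, $\xi(u)>0$ implies $\varphi(u)=1$ and so $d(u)=d(0)$. Thus \eqref{e:upper} and Lemma \ref{l:Q} ii) give $d(0)\leq c$. Since $H_n\geq H$, the rule $T_L$ stops at the latest when $H(U_n,\zeta_n)\geq\rho$. On $\{T_L>\nu\}$ we therefore have
\[
\E_\nu[T_L-\nu\mid\cF_\nu]\leq d(U_\nu)\leq d(0)\leq c .
\]
This proves ii). The last assertion follows from i), ii) and \eqref{e:nomoment}. \qed

\begin{remark}
The proof of i) allows any initial $\sigma$-field that is independent of the observations. It therefore applies to $T-k$ conditioned on $T>k$, for any $k$. Hence every $T\in\cC(m,\beta)$ satisfies
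\[
\limsup_{\nu\to\infty}\E_\nu[T-\nu\mid T>\nu]\geq c_P ,
\]
and $T_P$ also minimizes the steady-state delay.
\end{remark}

\subsection{Brownian observations}\label{s:brownian}
Here the positive solutions of Section \ref{s:analytic} give the exponential moment directly. For a rule $T$ put
\[
Z_t:=\int_0^te^{\lambda s}\Pr(T>s)\,ds .
\]
Then $\E[e^{\lambda T}]<\infty$ if and only if $Z_t$ is bounded in $t$. Recall that $L_s/L_\nu$ is the density of $\Pr_\nu$ with respect to $\Pr$ on $\cF_s$, for $s\geq\nu$.

\subsubsection{Proof of Theorem \ref{t:brownian} ii)}
Let $T$ be a rule with $J:=J_P(T)<\infty$. Start the process \eqref{e:Ucont} from $U_0=A$. Then
\[
\E\int_0^{T\wedge t}e^{\lambda s}U_s\,ds=A\int_0^t\Pr_0(T>s)\,ds+\int_0^te^{\lambda\nu}\int_\nu^t\Pr_\nu(T>s)\,ds\,d\nu\leq AJ+JZ_t .
\]
Apply It\^o's formula to $e^{\lambda s}V(U_s)$, with $V$ from Lemma \ref{l:VP}. The formula is valid because $V'$ is locally Lipschitz. The stochastic integral is a martingale because $xV'(x)$ is bounded. Since $V\geq0$ and $V(A)=0$,
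\[
0\leq\E\int_0^{T\wedge t}e^{\lambda s}(U_s-c_P)\ind_{\{U_s<A\}}\,ds .
\]
Combining the two displays gives
\begin{equation}\label{e:key}
(c_P-J)Z_t+(A-c_P)\,\E\int_0^{T\wedge t}e^{\lambda s}\ind_{\{U_s\geq A\}}\,ds\leq AJ .
\end{equation}
If $J<c_P$, then $Z_t$ is bounded and $\E[e^{\lambda T}]<\infty$. By \eqref{e:nomoment}, every rule in $\cC(m,\beta)$ has $J_P\geq c_P$.

Now let $U_0$ have law $dG$. By Lemma \ref{l:VP} i), $T_P$ is exponential with rate $\lambda$, so it belongs to $\cC(m,\beta)$. The same lemma and the Markov property give
\[
\Pr_\nu(T_P>t)=e^{-\lambda\nu}\,\Pr_0(T_P>t-\nu),\qquad t\geq\nu .
\]
So the conditional delay equals $\E_0[T_P]$ for every $\nu$. Finally, \eqref{e:Ucont} yields
\[
c_P=e^{\lambda t}\E[U_t;T_P>t]\geq\int_0^te^{\lambda\nu}\Pr_\nu(T_P>t)\,d\nu=\int_0^t\Pr_0(T_P>s)\,ds .
\]
Letting $t\to\infty$ gives $\E_0[T_P]\leq c_P$. \qed

\subsubsection{Proof of Theorem \ref{t:brownian} i)}
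Let $T$ be a rule with $J:=J_L(T)<\infty$. Fix $t$, and put $\theta:=T\wedge t$ and $a_s:=\int_0^se^{\lambda r}\,d\ell_r$. Note that $\E[a_t]<\infty$. On the support of $d\ell$ we have $e^{\ell_r}=e^{\lambda r}/L_r$. Therefore
\[
e^{\lambda s+Y_s}=L_se^{\ell_s}=L_s+\int_0^s\frac{L_s}{L_\nu}\,da_\nu .
\]
The process $M_\nu:=\int_{\nu\wedge\theta}^\theta(L_s/L_\nu)\,ds$ is continuous in $\nu$, and
\[
\E[M_\nu\mid\cF_\nu]=\E_\nu[(\theta-\nu)^+\mid\cF_\nu]\leq J\ind_{\{\theta>\nu\}}.
\]
For a partition $(\nu_i)$ of $[0,t]$, the increment $a_{\nu_i}-a_{\nu_{i-1}}$ is $\cF_{\nu_i}$-measurable. Hence
\[
\E\sum_iM_{\nu_i}(a_{\nu_i}-a_{\nu_{i-1}})\leq J\,\E[a_\theta].
\]
Refining the partition and using Fatou's lemma gives $\E\int_0^tM_\nu\,da_\nu\leq J\,\E[a_\theta]$. Since $Y\geq0$, we conclude that
\begin{equation}\label{e:lorden1}
Z_t\leq\E\int_0^\theta e^{\lambda s+Y_s}\,ds=\E[M_0]+\E\int_0^tM_\nu\,da_\nu\leq J(1+\E[a_\theta]).
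\end{equation}
On the other hand, It\^o's formula for $e^{\lambda s}W(Y_s)$ and Lemma \ref{l:VL} ii) give
\begin{equation}\label{e:lorden2}
0\leq\E[e^{\lambda\theta}W(Y_\theta)]\leq W(0)+\E\int_0^\theta e^{\lambda s+Y_s}\,ds-c_L\E[a_\theta].
\end{equation}
Together, \eqref{e:lorden1} and \eqref{e:lorden2} yield $(c_L-J)\E[a_\theta]\leq W(0)+J$. If $J<c_L$, then $\E[a_\theta]$ is bounded in $t$, and so is $Z_t$ by \eqref{e:lorden1}. Thus $\E[e^{\lambda T}]<\infty$. By \eqref{e:nomoment}, every rule in $\cC(m,\beta)$ has $J_L\geq c_L$.

By Lemma \ref{l:VL} i), $\Pr(T_L>k+m)\geq e^{-\lambda m}\Pr(T_L>k)$ for all $k$. So $T_L\in\cC(m,\beta)$. After the change, $Y$ has generator $f''+(1-\lambda)f'$, with reflection at $0$. The mean time $d(y)$ that it needs to reach $h$ from $y$ solves
\[
d''+(1-\lambda)d'=-1,\qquad d'(0)=d(h)=0 .
\]
This function is decreasing, and
\[
d(0)=\int_0^h\frac{1-e^{-(1-\lambda)y}}{1-\lambda}\,dy=\frac{h-1}{1-\lambda}=c_L .
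\]
Hence $J_L(T_L)\leq c_L$. \qed

\subsubsection{Removing the randomization}
In the Brownian model the random starting point of $T_P$ can be generated from the data, and doing so lengthens the mean time to a false alarm.

\begin{proposition}\label{p:nonrandom}
In the Brownian model, for all small $\ve>0$, there is a nonrandomized rule $T_\ve\in\cC(m,\beta)$ with $J_P(T_\ve)=c_P$ and $\E[T_\ve]=1/\lambda+\ve$. Consequently, no rule with an exponentially distributed false alarm time minimizes $J_P$ under a constraint $\E[T]\geq\gamma$.
\end{proposition}

\begin{proof}
Let $\mathcal N$ be the standard normal distribution function. The rule $T_\ve$ waits until time $\ve$, and then runs $T_P$ on the later observations from the starting point $G^{-1}(\mathcal N(X_\ve/\sqrt\ve))$. Under $\Pr$ this point has law $dG$. So $T_\ve-\ve$ is exponential with rate $\lambda$, the rule belongs to $\cC(m,\beta)$, and its conditional delay is $c_P$ for $\nu\geq\ve$.

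Let $d(x):=\E_0[T_P\mid U_0=x]$. This function is bounded, because the integral term in \eqref{e:Ucont} alone exceeds $A$ at time $1$ with positive probability. It is strictly decreasing, by the strong Markov property and continuity of paths. With $Z$ standard normal, put
\[
f(s):=\E\big[d\big(G^{-1}(\mathcal N(Z+s))\big)\big].
\]
Then $f$ is smooth, $f(0)=c_P$ and $f'<0$. So there is $\kappa>0$ with $f(s)\leq c_P-\kappa s$ on $[0,1]$. For $\nu<\ve\leq\min\{1/2,2\kappa^2\}$, the delay of $T_\ve$ is
\[
(\ve-\nu)+f\big(\sqrt{2/\ve}\,(\ve-\nu)\big)\leq c_P .
\]
This proves the first assertion.

For the second, a rule with false alarm time exponential of rate $\lambda$ has $J_P\geq c_P$, by Theorem \ref{t:brownian}. Take the minimum of $T_\ve$ and an independent exponential time of rate $\delta$. By Jensen's inequality, this rule has $J_P\leq(1-e^{-\delta c_P})/\delta<c_P$. For small $\delta$ its mean time to a false alarm still exceeds $1/\lambda$.
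\end{proof}

\subsection{Application to the Shiryaev--Roberts--Pollak rule}\label{s:SRP}
We prove Theorem \ref{t:SRP}. Let $T$ be the SRP rule with threshold $B$, and let $Q^B$ be its initial law. Suppose, for a contradiction, that $J_P(T)\leq c_P$.

\begin{proof}[Proof in discrete time]
\textbf{Step 1} (the two statistics stop together). Let $U_0=0$, and consider the probability measures
\[
\hat\eta_N:=\frac1{N+1}\sum_{n=0}^N\rho^{-n}\Pr\big((R_n,U_n)\in\cdot\,,T>n\big).
\]
Their marginals are $Q^B$ and $\eta_N$, so they are tight by \eqref{e:momentbound}. Let $\hat\eta$ be a limit point, with second marginal $\eta$. By Lemma \ref{l:dichotomy}, $\eta\succeq Q$ and $\int\varphi\,d\eta\leq c_P=\int\varphi\,dQ$. Since $\varphi$ is strictly increasing, $\eta=Q$.

Let $(R,U)$ have law $\hat\eta$, let $\Lambda$ be independent of it, and put
\[
R':=(1+R)\Lambda,\qquad U':=\rho(1+U)\Lambda .
\]
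As $\Lambda$ has no atoms, the transition kernel of the pair, killed when $R'\geq B$, preserves bounded continuous functions. Passing to the limit in the averages therefore gives
\begin{equation}\label{e:pair}
\Pr\big((R',U')\in\cdot\,,R'<B\big)=\rho\,\hat\eta .
\end{equation}
The law $QK$ of $U'$ has no atoms. So $A>0$, $\Pr(U'<A)=\rho$, and $Q$ is carried by $[0,A)$. By \eqref{e:pair}, the event $\{R'<B\}$ has probability $\rho$ and is almost surely contained in $\{U'<A\}$. Hence the two events coincide almost surely. If $D$ denotes the distribution function of $\Lambda$, this means that
\begin{equation}\label{e:same}
D\Big(\frac B{1+r}\Big)=D\Big(\frac A{\rho(1+u)}\Big)\quad\text{for $\hat\eta$-almost all }(r,u).
\end{equation}

\textbf{Step 2} (this is impossible). Let $a<1<b\leq\infty$ be the endpoints of the support of $\Lambda$. Since $R_n\geq a+\dots+a^n$ and $T$ is unbounded, we have $a/(1-a)\leq B$. It follows that $B/(1+r)>a$ for all $r<B$.

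Let $E:=\{r\in[0,B):B/(1+r)<b\}$. The function $D$ maps $(a,b)$ bijectively onto $(0,1)$. So \eqref{e:same} gives
\begin{equation}\label{e:prop}
1+u=\kappa(1+r)\quad\text{for $\hat\eta$-almost all $(r,u)$ with }r\in E,
\end{equation}
where $\kappa:=A/(\rho B)>0$.

We have $\Pr(R\in E)>0$, because $\Pr(R'\geq B)=1-\rho>0$. The set $E$ contains a left neighbourhood of $B$, and from any $r\in E$ the variable $R'$ falls in this neighbourhood with positive probability. Thus $\Pr(R\in E,\ R'\in E)>0$. By \eqref{e:pair} and \eqref{e:prop}, almost surely on this event,
\[
1+U=\kappa(1+R)\qquad\text{and}\qquad1+U'=\kappa(1+R').
\]
The first identity gives $U'=\rho\kappa R'$. The second then gives $\kappa(1-\rho)R'=1-\kappa$. This is a contradiction, because $R'$ has no atoms.
\end{proof}

\begin{proof}[Proof in the Brownian model]
The process $R_t-t$ is a martingale under $\Pr$, and $R$ is bounded up to time $T$. Hence
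\[
A=1/\lambda=\E[T]=B-\E[R_0]<B .
\]
Start $U$ from $U_0=A$. By \eqref{e:key}, our assumption $J_P(T)\leq c_P$ implies
\begin{equation}\label{e:finite}
\E\int_0^Te^{\lambda t}\ind_{\{U_t\geq A\}}\,dt<\infty .
\end{equation}
We show that each unit time interval contributes a fixed positive amount to this integral.

Choose $B'\in(A,B)$ and $s\in(0,1]$ with $e^{-\lambda s}B'>A$. Choose a smooth function $r:(0,s]\to(0,B']$ with $r(t)=t$ near $0$ and $r=B'$ on $[s/2,s]$. Define $l$ by $l(0)=1$ and $l'/l=(r'-1)/r$, so that $r(t)=l(t)\int_0^tl(v)^{-1}\,dv$. Finally, choose $\ve,\delta>0$ so small that
\[
e^{2\ve}B'+\delta e^\ve\max l<B,\qquad e^{-\lambda s-2\ve}B'>A .
\]
Let $\Omega_n$ be the event that $|\log(L_{n+t}/L_n)-\log l(t)|<\ve$ for all $t\leq s$. It is independent of $\cF_n$. Its probability $p$ does not depend on $n$, and is positive because Wiener measure has full support.

On $\Omega_n\cap\{T>n,\ R_n<\delta\}$ we have, for $t\leq s$,
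\[
R_{n+t}\leq\delta e^\ve l(t)+e^{2\ve}r(t)<B,\qquad U_{n+t}\geq e^{-\lambda s-2\ve}r(t).
\]
So on this event $T>n+s$, and $U>A$ on $[n+s/2,n+s]$. The event has probability $e^{-\lambda n}Q^B((0,\delta))\,p$. Here $Q^B((0,\delta))>0$, because $Q^B$ is quasistationary and the killed diffusion $R$ reaches $(0,\delta)$ from every starting point. Thus each interval $[n,n+1]$ contributes at least $(s/2)\,Q^B((0,\delta))\,p$ to \eqref{e:finite}, a contradiction.
\end{proof}

\subsection{Two examples}\label{s:examples}

\subsubsection{A change in an exponential rate}
Let $F_0$ and $F_1$ be exponential with rates $1$ and $2$. This is the model of \cite{PT10}, and $\Lambda$ is uniform on $(0,2)$. Consider Pollak's criterion, and suppose that $e^{2\rho^2}-1\leq2\rho$.

For every $u$, the law $K(u,\cdot)$ has the constant density $1/(2\rho(1+u))$ on $(0,2\rho)$. So a fixed point of $\Phi$ with threshold $A\leq2\rho$ is uniform on $(0,A)$, and $A$ solves $\log(1+A)=2\rho^2$. Conversely, this uniform law is a fixed point. It dominates $Q$ by Lemma \ref{l:Q} iii), so the threshold of $Q$ is at most $2\rho$ and the two laws agree. Therefore
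\[
A=e^{2\rho^2}-1,\qquad c_P=1+\frac A2=\frac{1+e^{2\rho^2}}2 .
\]
For $\rho=1/2$ the mean time to a false alarm is $2$, and $c_P\approx1.3244$. According to \cite{PT10}, the SRP rule has delay about $1.3327$, and the minimum of $J_P$ under the weaker constraint $\E[T]\geq2$ is about $1.3162$.

\subsubsection{The classical CUSUM rule}
Consider the Brownian model with $\lambda=1$, so that $c_L=1/2$. The classical CUSUM rule $T$ stops when $\max_{s\leq t}\log(L_t/L_s)$ reaches a level $h'$. Under $\Pr$ this statistic has generator $f''-f'$, with reflection at $0$. The function
\[
f(y)=e^{y/2}\Big(\cos\frac{\sqrt3\,y}2-\frac1{\sqrt3}\sin\frac{\sqrt3\,y}2\Big)
\]
satisfies $f''-f'+f=0$ and $f'(0)=0$, and its first positive zero is $h_0=2\pi/(3\sqrt3)$.

If $h'<h_0$, then $f$ is bounded away from zero on $[0,h']$. Optional stopping and Fatou's lemma then give $\E[e^T]<\infty$, so $T\notin\cC(m,\beta)$ by \eqref{e:nomoment}. If $h'\geq h_0$, then
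\[
J_L(T)=h'-1+e^{-h'}\geq h_0-1+e^{-h_0}>0.507 .
\]
So no choice of threshold makes the classical CUSUM rule minimax here.

\begin{thebibliography}{MCWD95}

\bibitem[Bei96]{B96}
M.~Beibel, \emph{A note on Ritov's Bayes approach to the minimax property of the CUSUM procedure}, Ann. Statist. \textbf{24} (1996), 1804--1812.

\bibitem[FKMP95]{FKMP95}
P.~A. Ferrari, H.~Kesten, S.~Mart\'{\i}nez, and P.~Picco, \emph{Existence of quasi-stationary distributions. A renewal dynamical approach}, Ann. Probab. \textbf{23} (1995), 501--521.

\bibitem[HK19]{HK19}
A.~Hening and M.~Kolb, \emph{Quasistationary distributions for one-dimensional diffusions with singular boundary points}, Stochastic Process. Appl. \textbf{129} (2019), 1659--1696.

\bibitem[IM74]{IM74}
K.~It\^o and H.~P. McKean, \emph{Diffusion processes and their sample paths}, Springer, 1974.

\bibitem[Lai98]{La98}
T.~L. Lai, \emph{Information bounds and quick detection of parameter changes in stochastic systems}, IEEE Trans. Inform. Theory \textbf{44} (1998), 2917--2929.

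\bibitem[Lor71]{L71}
G.~Lorden, \emph{Procedures for reacting to a change in distribution}, Ann. Math. Statist. \textbf{42} (1971), 1897--1908.

\bibitem[MCWD95]{MCWD95}
T.~M. Margavio, M.~D. Conerly, W.~H. Woodall, and L.~G. Drake, \emph{Alarm rates for quality control charts}, Statist. Probab. Lett. \textbf{24} (1995), 219--224.

\bibitem[Mei06]{M06}
Y.~Mei, \emph{Comments on ``A note on optimal detection of a change in distribution,'' by Benjamin Yakir}, Ann. Statist. \textbf{34} (2006), 1570--1576.

\bibitem[Mei08]{M08}
Y.~Mei, \emph{Is average run length to false alarm always an informative criterion?}, Sequential Anal. \textbf{27} (2008), 354--376.

\bibitem[Mou86]{M86}
G.~V. Moustakides, \emph{Optimal stopping times for detecting changes in distributions}, Ann. Statist. \textbf{14} (1986), 1379--1387.

\bibitem[MPT11]{MPT11}
G.~V. Moustakides, A.~S. Polunchenko, and A.~G. Tartakovsky, \emph{A numerical approach to performance analysis of quickest change-point detection procedures}, Statist. Sinica \textbf{21} (2011), 571--596.

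\bibitem[PT18]{PT18}
S.~Pergamenchtchikov and A.~G. Tartakovsky, \emph{Asymptotically optimal pointwise and minimax quickest change-point detection for dependent data}, Stat. Inference Stoch. Process. \textbf{21} (2018), 217--259.

\bibitem[Pol85]{P85}
M.~Pollak, \emph{Optimal detection of a change in distribution}, Ann. Statist. \textbf{13} (1985), 206--227.

\bibitem[Pol18]{Po18}
A.~S. Polunchenko, \emph{Asymptotic near-minimaxity of the randomized Shiryaev--Roberts--Pollak change-point detection procedure in continuous time}, Theory Probab. Appl. \textbf{62} (2018), 617--631.

\bibitem[PT10]{PT10}
A.~S. Polunchenko and A.~G. Tartakovsky, \emph{On optimality of the Shiryaev--Roberts procedure for detecting a change in distribution}, Ann. Statist. \textbf{38} (2010), 3445--3457.

\bibitem[Poo98]{Po98}
H.~V. Poor, \emph{Quickest detection with exponential penalty for delay}, Ann. Statist. \textbf{26} (1998), 2179--2205.

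\bibitem[Shi96]{S96}
A.~N. Shiryaev, \emph{Minimax optimality of the method of cumulative sums (CUSUM) in the case of continuous time}, Russian Math. Surveys \textbf{51} (1996), 750--751.

\bibitem[SST23]{SST23}
G.~Sokolov, V.~S. Spivak, and A.~G. Tartakovsky, \emph{Detecting an intermittent change of unknown duration}, Sequential Anal. \textbf{42} (2023), 269--302.

\bibitem[SE07]{SE07}
D.~Steinsaltz and S.~N. Evans, \emph{Quasistationary distributions for one-dimensional diffusions with killing}, Trans. Amer. Math. Soc. \textbf{359} (2007), 1285--1324.

\bibitem[Tar05]{T05}
A.~G. Tartakovsky, \emph{Asymptotic performance of a multichart CUSUM test under false alarm probability constraint}, Proc. 44th IEEE Conference on Decision and Control, 2005, pp.~320--325.

\bibitem[TNB14]{TNB14}
A.~Tartakovsky, I.~Nikiforov, and M.~Basseville, \emph{Sequential analysis: hypothesis testing and changepoint detection}, CRC Press, 2014.

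\bibitem[Yak97]{Y97}
B.~Yakir, \emph{A note on optimal detection of a change in distribution}, Ann. Statist. \textbf{25} (1997), 2117--2126.

\end{thebibliography}

\end{document}
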